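\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\tL{\widetilde{\Lambda}}
\newcommand\bH{\overline{H}}
\newcommand\ev{\mathrm{ev}}
\newcommand\eps{\varepsilon}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\TF{\operatorname{TFr}}
\newcommand\wh{\widehat}

\title[Finitely presented RFRS groups]
{Finitely presented RFRS groups need not be virtually abelian or large}
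\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agol asked whether a residually finite rationally solvable (RFRS) group must be
either virtually abelian or large. Koberda and Suciu proved this for finitely
presented groups which are RFR$p$ for infinitely many primes $p$. We answer the
question negatively for finitely presented groups, by constructing a finitely
presented RFRS group which contains nonabelian free groups and is not large. The
group is not linear, its commutator subgroup is finitely presented, and its
solvable quotients are all virtually abelian. The proof combines a tower of
lattices which creates no second homology with a wreath recursion in which
finitely many relations reproduce themselves at every vertex of a rooted tree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

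This paper is about the free quotients of RFRS groups and of their finite index
subgroups. We show that a finitely presented RFRS group can be far from virtually
abelian and still have no finite index subgroup with a nonabelian free quotient.

\subsection{RFRS groups and largeness}
A finitely generated group $G$ is \emph{RFRS} if it has a descending chain
$G=G_0\ge G_1\ge\cdots$ of finite index normal subgroups, with trivial
intersection, in which $G_{i+1}$ contains the kernel of $G_i\to H_1(G_i,\Q)$.
Agol \cite{Agol} introduced this condition in his criterion for virtual fibering
of $3$-manifolds, and it underlies Kielak's algebraic fibering theorem
\cite{Kielak}.

For an integer $m\ge 2$, put $G^{[0]}=G$ and
\[
G^{[i+1]}=\ker\big\{G^{[i]}\to \TF H_1(G^{[i]},\Z)\otimes \Z/m\big\},
\]
where $\TF$ is the maximal torsion-free quotient. We call $G$ \emph{RFR$m$} if
$\bigcap_i G^{[i]}=\{1\}$. Such a group is RFRS. When $m=p$ is a prime, this is
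the RFR$p$ condition of Koberda and Suciu \cite{KS}. A group is \emph{large} if
one of its finite index subgroups maps onto a nonabelian free group. The
following question is recorded in \cite[\S 5.3]{KS}.

\begin{que}[Agol]
\label{que:agol}
Is every RFRS group either virtually abelian or large?
\end{que}

Finite generation is not enough for a positive answer. The wreath product
$\Z\wr\Z$ is RFRS \cite{FLS}, and Fari\~na-Asategui, Merladet Urig\"uen and Ng
\cite{FMN} recently showed that the Basilica group and certain branch groups are
RFRS. Both $\Z\wr\Z$ and the Basilica group are amenable, and neither is finitely
presented (see \cite{GZ} for the latter).

For finitely presented groups, the evidence has pointed the other way. Koberda
and Suciu \cite[Theorem 5.6]{KS} showed that a finitely presented group which is
RFR$p$ for infinitely many primes is abelian or large. The dichotomy also holds
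for subgroups of right-angled Artin groups \cite{AM}, and so for virtually
special groups. Lackenby \cite{Lackenby} proved that a finitely presented,
virtually residually $p$ group with positive first $\ell^2$-Betti number is
large.

\subsection{The main result}
We settle the finitely presented case of Question \ref{que:agol}.

\begin{thm}
\label{thm:main}
There is a finitely presented group $G$ with the following properties.
\begin{enumerate}
\item \label{m1} $G$ is RFRS. In fact, it is RFR$m$ for a squarefree integer $m$.
\item \label{m2} $G$ contains a nonabelian free group, but $G$ is not large.
\item \label{m3} The commutator subgroup $G'$ is finitely presented, and every
solvable quotient of $G$ is virtually abelian.
\item \label{m4} $G$ is abstractly commensurable with $\Z^a\times G^b$ for some
$a\ge 1$ and $b\ge 2$, and $G$ is not linear over any field.
\end{enumerate}
\end{thm}

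By \cite{BNS}, part \eqref{m3} implies that the invariant $\Sigma^1(G)$ is the
whole character sphere. Thus four of the conclusions that
\cite[Theorem 1.2]{KS} draws from the RFR$p$ property at infinitely many primes
fail together for $G$: largeness, infinite presentability of the universal
solvable quotients, infinite generation of $G'$, and nonemptiness of the
complement of $\Sigma^1(G)$. By part \eqref{m4}, the virtual first Betti number
of $G$ is infinite.

Our $m$ has four prime factors, and our group has infinite cohomological
dimension. We do not settle Question \ref{que:agol} for finitely presented groups
which are RFR$p$ for a single prime, or for groups with a finite classifying
space.

\subsection{The construction}
We build a functor $\Phi$ which sends a group $F$, equipped with some extra
structure, to a group commensurable with $\Z^a\times F^X$, where $X$ is a finite
set. The group $G$ has index two in a fixed point of $\Phi^3$. There are two
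difficulties to overcome.

The first is homological. An RFRS group of this kind has infinitely many lattice
subquotients, and the invariant forms on them tend to produce infinitely many
classes in $H_2$. The tower of Section \ref{sect:tower} removes all such classes
except some of order two, which we remove by central extensions. The resulting
central involutions cannot lie in an RFRS group. In Section \ref{sect:functor} we
therefore record them in the parities of elements one level further down.

The second difficulty is to deduce the relations at all depths from finitely many
of them. In Section \ref{sect:recursion} we pack the relations needed for one
step of the recursion into a homomorphism $w$ between free groups. A relation
saying that a new generator equals a copy of $w$ then reproduces both itself and
$w$ at the next level. The recursion of the new generator does not depend on $w$,
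and this avoids a circular definition.

\subsection{Related ideas}
Wreath recursions, generators which are their own sections, and the use of
commutators to isolate one coordinate are standard in the theory of branch groups
\cite{BGS}. A model for our fixed point is Neumann's group isomorphic to a wreath
product of itself with a finite group \cite{Neumann}. The Schur multiplier
appears as an obstruction to finite presentation in Grigorchuk's work
\cite{Grigorchuk}, and finite quotients which are invisible on the tree appear in
Pervova's \cite{Pervova}. Our check of the RFRS property is close in spirit to
\cite[Lemma 10]{FMN}. An infinite, finitely presented, residually finite torsion
group was recently obtained from Steinberg groups in \cite{OpenAI}; we make no
use of that method.

Apart from standard group homology \cite{Brown}, we rely on the following result
of Steinberg, M.~Vorobets and Y.~Vorobets.

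\begin{thm}[\cite{SVV,VV}]
\label{thm:svv}
For each $n\ge 3$, the free group $L$ of rank $n$ has a faithful self-similar
action on the rooted binary tree. That is, there is a homomorphism
$L\to (L\times L)\rtimes \Z/2$ whose iterates define a faithful action.
\end{thm}

Homology has integer coefficients unless others are displayed, and a subscript
group denotes coinvariants. An \emph{$A$-group} is a group on which $A$ acts by
automorphisms.

\section{A tower of lattices}
\label{sect:tower}

In this section we construct an iterated semidirect product of lattices, each of
which rotates the summands of the next one in pairwise independent ways.

\subsection{A finite group and a central extension}
Fix primes $q<q'<2q$, both congruent to $2$ modulo $3$. We take $q$ sufficiently
large; this is used in Lemma \ref{lem:generic}, in Proposition \ref{prop:tower},
and in Subsection \ref{subsec:psi}. Let $m=6qq'$, let $\mu$ be the group of
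$m$-th roots of unity, and let $V=\Z[\mu]$, a lattice of rank
$d=2(q-1)(q'-1)$. If $qq'$ divides the order of $\zeta\in\mu$, then $1-\zeta$ is
a unit of $V$.

Let $U$ be a Klein four subgroup of the Galois group which contains complex
conjugation, so that $S=\mu\rtimes U$ acts on $V$. Let $D=U\rtimes C$ be the
alternating group of order $12$, with $C$ cyclic of order $3$. Then $D$ acts on
\[
\Lambda=\Ind_U^D V=V^3\qquad\text{and}\qquad \Ind_U^D\mu=\mu^3 .
\]
Let $R<\mu^3$ consist of the triples whose product has odd order, and put
\[
A=R\rtimes D .
\]
This group acts faithfully on $\Lambda$. We write $\mathbf 1=(1,1,1)\in\Lambda^C$.

\begin{lem}
\label{lem:A}
The following hold.
\begin{enumerate}
\item $A$ is the normal closure of $C$, and $H_1(A)=\Z/3$.
\item $H_*(A,\Lambda)=0$ and $H_*(A\times\Z/2,\Lambda)=0$.
\item There is a central extension of $A$-groups $1\to Z\to\tL\to\Lambda\to 1$,
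where $Z$ is an elementary abelian $2$-group of rank at most $m$ with trivial
action, such that $H_1(\tL)=\Lambda$ and $H_2(\tL)_A=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Each coordinate of $R$ is inverted by an element of $U$, and the $2$-part of $R$
is a simple $C$-module of order $4$. So $R=[R,D]$, which gives (1). The abelian
normal subgroup $R$ has an element $r$ with $1-r$ invertible on $\Lambda$, which
gives (2).

Put $Z=(\bigwedge^2\Lambda)_A$. The tensor product of two different summands of
$\Lambda$ has no $R$-coinvariants. Hence $Z$ is generated by the classes
$1\wedge\zeta$, with $\zeta\in\mu$, in the first summand. Conjugation followed by
a rotation gives $1\wedge\zeta\equiv 1\wedge\zeta^{-1}\equiv\zeta\wedge 1$, so
$2Z=0$.

Let $\tL$ be the central extension of $\Lambda$ with commutator map
$\bigwedge^2\Lambda\to Z$. Its class is $A$-invariant, and the obstruction to
lifting the action lies in $H^2(A,\Hom(\Lambda,Z))$. This group vanishes by the
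argument for (2). Clearly $H_1(\tL)=\Lambda$. Ganea's exact sequence \cite{Ganea}
reads
\[
Z\otimes\Lambda\to H_2(\tL)\to \textstyle\bigwedge^2\Lambda\to Z\to 0 .
\]
The first term has no $A$-coinvariants. The coinvariants of the kernel of the
last map are a quotient of $H_1(A,Z)=\Z/3\otimes Z=0$. Thus $H_2(\tL)_A=0$.
\end{proof}

\subsection{Generic characters}
Let $p\in\{3,q,q'\}$ and $W=\Hom(V,\F_p)$. For a subgroup $I<S$ with
$I\cap\mu=1$ and a character $\chi\colon I\to\{\pm1\}$, let $W^{I,\chi}$ be the
corresponding eigenspace. A nonzero vector of $W^{I,\chi}$ is \emph{generic} if
the stabilizer in $S$ of the line it spans is exactly $\pm I$.

\begin{lem}
\label{lem:generic}
The space $W^{I,\chi}$ has dimension $d/|I|$. If $p\in\{q,q'\}$, then at least
half of its vectors are generic.
\end{lem}

\begin{proof}
An element of $S\setminus\mu$ permutes the $d$ eigenlines of $\mu$ in
$V\otimes\C$ without fixed points, so its trace is zero. Since $I$ is a $2$-group
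and $p$ is odd, the dimension formula follows.

Let $p\in\{q,q'\}$ and $s\in S\setminus\pm I$, and put $I'=\langle I,s,-1\rangle$.
If $I'\cap\mu=\{\pm1\}$, then $I'$ is a $2$-group of order at least $4|I|$. The
same trace computation shows that each of its eigenspaces has dimension at most
$2d/|I'|\le d/(2|I|)$. Otherwise, $I'$ contains a root of unity of odd prime
order $l$. If $l\ne p$, then $l\nmid p-1$, and this element has no eigenvector in
$W$. If $l=p$, its only eigenspace has dimension $d/(p-1)\le d/(2|I|)$.

So the non-generic vectors lie in at most $p|S|$ subspaces of dimension at most
$d/(2|I|)$. Their proportion is at most $4mp\cdot p^{-d/8}$, which is less than
$1/2$ for large $q$.
\end{proof}

\subsection{The tower}
Suppose a group $E$ acts transitively on a finite set $X$, and $\ell$ is a
homomorphism from the stabilizer of a base point to $A$. Choose $t_x\in E$ taking
the base point to $x$, and call $\ell(t_{ex}^{-1}e\,t_x)$ the \emph{label} of $e$
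at $x$. For any $A$-group $N$, the group $E$ acts on $N^X$: the element $e$
carries the factor at $x$ to the factor at $ex$ by its label. When $N=\Lambda$,
the lattice $\Lambda^X$ is a sum of $3|X|$ \emph{blocks}. Each block is
identified with $V$, uniquely up to $S$.

\begin{prop}
\label{prop:tower}
There are groups $E_0=A$ and $E_j=\Lambda_j\rtimes E_{j-1}$ for $j\ge1$, where
$\Lambda_j=\Lambda^{X_j}$ is formed as above from a transitive $E_{j-1}$-set
$X_j$ and a surjective label homomorphism, with the following properties.
\begin{enumerate}
\item \label{t1} The image $Q_j$ of $E_{j-1}$ in $\GL(\Lambda_j)$ is
$R_{j-1}\rtimes Q_{j-1}$, where $R_0=R$ and $Q_0=D$. For $j\ge1$, the map
$E_j\to Q_{j+1}$ respects the decompositions, and the kernel of $\Lambda_j\to R_j$
lies between $m\Lambda_j$ and $2\Lambda_j$.
\item \label{t2} $X_{j+1}=Q_j/D_j$, where $D_j=U_j\rtimes C_j\cong D$. For
$j\le 3$ we have $D_j=Q_0$. For $j\ge4$ we have $U_j\le R_{j-2}$ and
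$C_j\le R_{j-3}$.
\item \label{t3} $R_{j-1}$ acts on each block of $\Lambda_j$ through all of
$\mu$. For distinct blocks $b,b'$, some element of $R_{j-1}$ acts with order
$qq'$ on $b$ and trivially on $b'$.
\item \label{t4} For any blocks $b$ of $\Lambda_j$ and $b'$ of $\Lambda_{j+1}$,
some element of $b$ acts on $b'$ with order $qq'$.
\end{enumerate}
\end{prop}

Property \eqref{t3} implies that the image of $\Z[R_{j-1}]$ in the endomorphisms
of $\Lambda_j$ is the product of one copy of $V$ for each block. Since $Q_j$ is
transitive on blocks, we obtain the following.
\begin{equation}
\label{eq:unit}
\parbox{0.85\textwidth}{A vector of $\Lambda_j$, or of $\Hom(\Lambda_j,\F_2)$,
generates it as a $Q_j$-module as soon as one component generates its block as a
$V$-module.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
Let $X_1$ be a point, with the identity as label homomorphism. Suppose that $E_j$
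has been built. The blocks of $\Lambda_j$ form the set $Q_{j-1}/U_{j-1}$, and
$R_{j-1}$ acts on each factor $\Lambda$ through $R$. The stabilizer of a block in
$Q_j$ acts on it through $S$, and the induced map to $U$ has kernel $R_{j-1}$.

We first choose $D_j\le Q_{j-1}$. For $j\ge4$, take a subgroup $C_j\le R_{j-3}$
of order $3$. It acts on some block of $\Lambda_{j-2}$ by cube roots of unity,
and hence acts nontrivially on the $2$-part $\Lambda_{j-2}/2\Lambda_{j-2}$ of
$R_{j-2}$. Let $U_j$ be a simple submodule of order $4$. In all cases, we
identify $D_j$ with $D$. Since $D_j\cap R_{j-1}=1$, the stabilizer $I_b$ in $D_j$
of a block $b$ embeds in $S$ and meets $\mu$ trivially. In particular,
$I_b\le U_j$.

Next we construct a surjective $D_j$-equivariant map $\xi\colon\Lambda_j\to R$,
one prime at a time. For odd $p$, the $p$-part is determined by its first
coordinate $\eta\colon\Lambda_j\to\F_p$. This can be any eigenvector of $U_j$ for
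the character $\chi$ by which $U$ acts on the $p$-th roots of unity. Giving
$\eta$ amounts to giving a vector of $W^{I_b,\chi}$ for one block $b$ in each
$U_j$-orbit. If $\eta\ne0$, the $p$-part of $\xi$ is onto, because its three
coordinates belong to three different characters of $U_j$. For $p=3$ we take any
nonzero $\eta$.

For $p\in\{q,q'\}$, fix one generic vector for each of the at most $4|S|^2$ pairs
$(I,\chi)$. Use these vectors on all $U_j$-orbits but one. On the remaining orbit
$U_jb_0$, use a generic vector whose line is not an $S$-translate of any of the
previous lines. Lemma \ref{lem:generic} provides one when $q$ is large.

We claim that the stabilizer in $Q_j$ of the line $\F_p\eta$ is $U_j$. An element
$g$ of this stabilizer preserves the orbit $U_jb_0$. After multiplying by an
element of $U_j$, we may assume that $g$ preserves $b_0$, and by genericity that
it acts there as $\pm1$. Then $g\in R_{j-1}$ and $g\eta=\pm\eta$. By genericity
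again, $g$ acts on every block by this same sign. As $(-1,-1,-1)\notin R$, the
sign is $+1$, and so $g=1$.

For $p=2$, fix a block $b$. The Sylow $2$-subgroup $\pm U$ of $S$ fixes the trace
$V\to\F_2$, which generates $\Hom(V,\F_2)$ over $V$ because $2$ is unramified. So
there is a $U_j$-invariant character $\eta_0\colon\Lambda_j\to\F_2$, supported on
$U_jb$, whose component at $b$ is a generator. Its $C_j$-translates
$\eta_0,\eta_1,\eta_2$ have disjoint supports. We take
$(\eta_0+\eta_1,\eta_1+\eta_2,\eta_2+\eta_0)$ as the $2$-part of $\xi$. By
\eqref{eq:unit}, the $Q_j$-translates of these characters span
$\Hom(\Lambda_j,\F_2)$.

Now put $X_{j+1}=Q_j/D_j$. The stabilizer in $E_j$ of the base point consists of
the pairs $(v,e)\in\Lambda_j\rtimes E_{j-1}$ such that the image $\bar e\in Q_j$
lies in $D_j$. Define $\ell(v,e)=\xi(v)\bar e\in A$. The kernel of the action on
$\Lambda_{j+1}$ is the normal core of $\ker\ell$. This gives \eqref{t1}, with
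$R_j=\Lambda_j/\bigcap_{g\in Q_j}g\ker\xi$. Up to Galois automorphisms,
$\Lambda_j$ acts on the blocks of $\Lambda_{j+1}$ by the translates of the first
coordinate of $\xi$, indexed by $Q_j/U_j$. Modulo $q$ and modulo $q'$, these
translates are pairwise independent and are nonzero on every block of
$\Lambda_j$. This gives \eqref{t3} and \eqref{t4}.
\end{proof}

For $j\ge5$, the group $D_{j-1}$ dies in $Q_1=A$, so there is an equivariant map
$X_j\to A$. In particular, $A$ acts freely on $X_j$. The number of orbits is
$|R_1|\cdots|R_{j-2}|/12$, so
\begin{equation}
\label{eq:many}
|X_j/A| \text{ is divisible by } 2^d \qquad (j\ge 5).
\end{equation}
Similarly, for $j\ge9$ there is an equivariant map $X_j\to Q_5$. For $j\ge5$ we
choose the representatives so that $t_{ax}=at_x$ for $a\in A$. The elements of
$A$ then have trivial labels on $X_j$.

\section{A functor on marked groups}
\label{sect:functor}

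We now substitute an arbitrary group into the later layers of the tower.

\subsection{Substitution}
A \emph{marked group} is an $A$-group $F$ with an equivariant homomorphism
$(\delta,\eps)\colon F\to\Lambda\times\Z/2$ such that the \emph{parity} $\eps$ is
onto. Morphisms are equivariant and preserve $(\delta,\eps)$. We call $F$
\emph{full} if $(\delta,\eps)$ is onto, and we write
\[
F^{\ev}=\ker\eps,\qquad F^\circ=\ker(\delta,\eps),\qquad \wh F=F^{\ev}\rtimes A .
\]

Put $t=9+4\dim Z$ and $X=X_5\sqcup\dots\sqcup X_t$. The elements of $X_j$ have
\emph{type} $j$. Given $A$-groups $N_1,\dots,N_t$ with equivariant maps to
$\Lambda$, we can form
\[
N_t^{X_t}\rtimes\big(\cdots\rtimes(N_1^{X_1}\rtimes A)\big),
\]
in which the first $j-1$ layers act on the $j$-th through their map to $E_{j-1}$.
Let $\Theta(F)$ be the kernel of the projection to $A$ when $N_j=\Lambda$ for
$j\le4$ and $N_j=F$ for $j\ge5$. This definition uses only $\delta$. Let
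$\widetilde\Theta(F)$ be the same group with $\tL$ in place of $\Lambda$ in the
first four layers. Both are $A$-groups, and both map to $\Lambda$ through the
first layer. Since the actions factor through finite groups, $\Theta(F)$ is
commensurable with $\Z^a\times F^X$ for some $a\ge1$.

\subsection{Parity conditions}
Let $\widetilde E_4$ be the version of $E_4$ built from $\tL$. The kernel of
$\widetilde E_4\to E_4$ is $Z_*=\bigoplus_{i\le4}Z^{X_i}$. Let $\Omega$ be the
kernel of $\widetilde E_4\to Q_5$. By Proposition \ref{prop:tower}\eqref{t1}, the
$i$-th coordinate of an element of $\Omega$ lies over $2\Lambda_i$ and acts
trivially on later layers. So $\Omega$ is a finitely generated abelian group with
torsion subgroup $Z_*$, and each character $Z_*\to\Z/2$ extends to $\Omega$.

For each $i\le4$, choose a basis of the characters of one factor of $Z^{X_i}$,
and extend these to $\Omega$. We number the resulting characters
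$\nu_9,\dots,\nu_{t-1}$. Their $\widetilde E_4$-conjugates separate the points of
$Z_*$. Choose a set-theoretic section $\sigma\colon Q_5\to\widetilde E_4$ with
$\sigma(ak)=a\sigma(k)$ for $a\in A$. For $9\le j<t$, $e\in\widetilde E_4$, and
$x\in X_j$ with image $k\in Q_5$, set
\[
z(e)(x)=\nu_j\big(\sigma(k)^{-1}\,e\,\sigma(e^{-1}k)\big).
\]
We regard $z$ as a function on $(\widetilde\Theta(F)\rtimes A)\times\Z/2$. For
$x$ of type $5,\dots,8$ we put $z(g)(x)=0$. For $x$ of type $t$ we let $z(g)(x)$
be the $\Z/2$-coordinate of $g$. Then $z$ is a crossed homomorphism with values
in $(\Z/2)^X$, and it vanishes on $A$.

Write $g_x\in F$ for the coordinate of $g$ at $x\in X$. The map
$g\mapsto(\eps(g_x))_x$ is another crossed homomorphism, so
\begin{equation}
\label{eq:Phi}
\Phi(F)=\big\{g\in\widetilde\Theta(F)\times\Z/2 \mid
\eps(g_x)=z(g)(x)\text{ for all }x\in X\big\}
\end{equation}
is an $A$-invariant subgroup of finite index. We mark it by the first layer and
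the $\Z/2$-coordinate. It is full.

The functor $\Phi$ preserves injections, surjections, and finite presentability.
The natural map
\begin{equation}
\label{eq:embed}
\Phi(F)\to\Theta(F)
\end{equation}
is injective with image of finite index. Indeed, its kernel is the subgroup of
$Z_*\times\Z/2$ on which $z$ vanishes, and this subgroup is trivial.

We will also use that a $C$-fixed element in the first four layers extends to a
$C$-fixed element of $\Phi(F)^{\ev}$. One chooses coordinates of the required
parities which are constant on the $C$-orbits in $X$.

\subsection{Sections}
The group $\Phi(F)\rtimes A$ acts on $X$, with point stabilizers contained in
$\Phi(F)$. The \emph{section} of $g$ at $x$ is
\[
g|_x=g_{gx}\cdot(\text{the label of $g$ at $x$})\in F\rtimes A .
\]
We have $(gg')|_x=g|_{g'x}\,g'|_x$, and $a|_x=1$ for $a\in A$. By iteration,
$\Phi^n(F)\rtimes A$ acts on $X^n$ with sections in $F\rtimes A$. The type of a
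word in $X^n$ is the sequence of types of its letters.

Placing an element in the coordinate $x$ defines an embedding
$\lambda_x\colon F^{\ev}\to\Phi(F)^\circ$. Composing these, we get
$\lambda_y\colon F^{\ev}\to\Phi^n(F)^\circ$ for $y\in X^n$. The subgroups
$\lambda_y(F^\circ)$ generate their direct product $(F^\circ)^{X^n}$, and
\[
g\,\lambda_y(f)\,g^{-1}=\lambda_{gy}\big(g|_y\,f\,g|_y^{-1}\big)
\qquad (f\in F^\circ).
\]
If a morphism $F\to F'$ has kernel $M$, then $\Phi^n(F)\to\Phi^n(F')$ has kernel
$M^{X^n}$.

\begin{lem}
\label{lem:sections}
Let $F$ be full, and let $u\in\wh F$.
\begin{enumerate}
\item \label{s1} If $y,y'\in X^n$ have the same type, then some element of
$\Phi^n(F)^{\ev}\rtimes A$ takes $y$ to $y'$ with section $u$.
\item \label{s2} Let $n\ge3$ and $y\in X^n$. There is
$\tilde u\in\Phi^n(F)^{\ev}$ with the following property. If
$g\in(F^\circ)^{X^n}$, and no point of its support other than $y$ has the same
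prefix of length $n-2$ as $y$, then $[g,\tilde u]=\lambda_y([g|_y,u])$. The same
holds when the coordinates of $g$ lie in $F_1^\circ$ for a larger marked group
$F_1$.
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{s1}, it suffices to take $n=1$. The action on $X_j$ is transitive and
the label homomorphism is onto. Multiplying by $\lambda_{y'}(F^{\ev})$ changes
the section by an arbitrary even element. For the types $5,\dots,8$ and $t$, all
sections of even elements are even. For the other types, the parity can be
corrected by a lift of an element of $Z_*$.

For \eqref{s2}, write $y=y_0x_1x_2$, choose $g_0\in\Phi(F)^{\ev}$ fixing $x_2$
with section $u$, and put $\tilde u=\lambda_{y_0x_1}(g_0)$. Since
$\lambda_{x_1}(g_0)\in\Phi^2(F)^\circ$, this element commutes with all
coordinates which do not begin with $y_0$.
\end{proof}

\section{Homology and generation}
\label{sect:homology}

Here we show that $\Phi$ creates no new homology in degrees one and two. We then
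describe generators for $\Phi(F)^{\ev}$.

\subsection{The layers}
Let $F$ be full, and let $\cE$ be either $\Phi(F)\rtimes A$ or
$\Phi(F)^{\ev}\rtimes A$. Let $\cE_j$ be its image after the layers beyond the
$j$-th are deleted. Then $\cE_0$ is $A\times\Z/2$ or $A$, and there are
extensions
\begin{equation}
\label{eq:layer}
1\to N_j^{X_j}\to\cE_j\to\cE_{j-1}\to1,
\end{equation}
with $N_j=\tL$ for $j\le4$ and $N_j=F^{\ev}$ for $j\ge5$. For $j\ge5$, fix
$x_j\in X_j$, and let $\cF_j$ be the image of its stabilizer in $\cE$ under the
section map. This image is $\wh F$ or $F\rtimes A$, and which one it is does not
depend on $F$.

A full marked group $F$ is \emph{tight} if $\delta$ induces an isomorphism
$H_1(F^{\ev})\cong\Lambda$. It is \emph{firm} if, in addition,
$H_3(F\rtimes A)\to H_3(A\times\Z/2)$ is onto.

\begin{lem}
\label{lem:tight}
If $F$ is full and $H_1(F^{\ev})_A=0$, then $\Phi(F)$ is tight.
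\end{lem}

\begin{proof}
The first layer has abelianization $\Lambda$. The abelianizations of the later
layers have no coinvariants under $\Phi(F)^{\ev}$. This follows from Proposition
\ref{prop:tower}\eqref{t3} for $2\le j\le4$, and from Lemma
\ref{lem:sections}\eqref{s1} for $j\ge5$.
\end{proof}

\begin{lem}
\label{lem:layer}
Let $F$ be tight. Then $H_p(\cE_{j-1},H_1(N_j^{X_j}))=0$ for $p\le2$. The
coinvariants of $H_2(N_j^{X_j})$ under $\cE_{j-1}$ vanish for $j\le4$. For
$j\ge5$, the map $\lambda_{x_j}$ identifies them with $H_2(F^{\ev})_{\cF_j}$.
\end{lem}

\begin{proof}
We have $H_1(N_j^{X_j})=\Lambda_j$. For $j=1$ the first claim is Lemma
\ref{lem:A}(2). For $j\ge2$, it suffices to prove that
$H_p(N_{j-1}^{X_{j-1}},b)=0$ for each block $b$ of $\Lambda_j$ and each $p\le2$.
When $j=2$, a central element of $\tL$ lying over $2\Lambda$ acts on $b$ with
order $qq'$, which is enough.

When $j\ge3$, the chain complex computing this homology is a tensor product over
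$V$ of $|X_{j-1}|\ge3$ complexes of free $V$-modules, one for each factor. By
Proposition \ref{prop:tower}\eqref{t4}, each of them has $H_0=0$, and so is
homotopy equivalent to a complex of projectives starting in degree one. The
tensor product is therefore acyclic in degrees at most two.

By the K\"unneth formula, $H_2(N_j^{X_j})$ is the sum of the module induced from
$H_2(N_j)$ and of tensor products of distinct blocks. The latter have no
coinvariants, by Proposition \ref{prop:tower}\eqref{t3}. The remaining claims
follow, since $H_2(\tL)_A=0$.
\end{proof}

\begin{lem}
\label{lem:firm}
If $F$ is tight, then $\Phi(F)$ is firm.
\end{lem}

\begin{proof}
Take $\cE=\Phi(F)\rtimes A$. The group $A\times\Z/2$ is a subgroup of
$\cE_{t-1}$. It suffices to show that every class $c\in H_3(\cE_{t-1})$ coming
from this subgroup lifts to $\cE_t$. By Lemma \ref{lem:layer}, the only
obstruction in the Hochschild--Serre spectral sequence of \eqref{eq:layer} is
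$d^3c\in H_2(F^{\ev})_{F\rtimes A}$.

Transfer to the stabilizer of $x_t$, followed by the section map, gives a
morphism to the spectral sequence of
\[
1\to F^{\ev}\to F\rtimes A\to A\times\Z/2\to1 .
\]
By Lemmas \ref{lem:layer} and \ref{lem:A}(2), this morphism is an isomorphism on
$E^3_{0,2}$. Every orbit of $A\times\Z/2$ on $X_t$ has the central $\Z/2$ as its
stabilizer. By the double coset formula, the image of $c$ in $H_3(A\times\Z/2)$
is thus $|X_t/A|$ times a class from $H_3(\Z/2)$. This is zero by
\eqref{eq:many}, and hence $d^3c=0$.
\end{proof}

\subsection{Detecting the second homology}
For a split extension $\cE$ of $A$, write $\bH_2(\cE)=H_2(\cE)/H_2(A)$. We
identify this group with the kernel of $H_2(\cE)\to H_2(A)$. For $F$ full,
transfer to the stabilizer of $x_j$ followed by the section map defines
\[
\tau_j\colon\bH_2(\cE)\to\bH_2(\cF_j)\qquad(5\le j\le t).
\]
The transfer kills $H_2(A)$ because $A$ acts freely on $X_j$. The maps $\tau_j$
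are natural for morphisms of full marked groups.

\begin{prop}
\label{prop:detect}
If $F$ is firm, then $\bigcap_j\ker\tau_j=0$, for both choices of $\cE$.
\end{prop}

\begin{proof}
Note that $H_2(A\times\Z/2)=H_2(A)$. Consider the spectral sequence of
$F^{\ev}\to\cF_j\to\cF_j/F^{\ev}$. Its row of degree one vanishes by Lemma
\ref{lem:A}(2), and $H_3(\cF_j)\to H_3(\cF_j/F^{\ev})$ is onto. So
$H_2(F^{\ev})_{\cF_j}$ injects into $\bH_2(\cF_j)$.

Suppose that $\tau_j(c)=0$ for all $j$. By Lemma \ref{lem:layer},
$\bH_2(\cE_4)=0$. Assume that $c$ dies in $\cE_{j-1}$, where $j\ge5$. By the same
lemma, its image in $\cE_j$ is $(\lambda_{x_j})_*\alpha$ for some
$\alpha\in H_2(F^{\ev})_{\cF_j}$. The map $\tau_j$ factors through
$\bH_2(\cE_j)$. The subgroup $\lambda_{x_j}(F^{\ev})$ fixes $X_j$ pointwise, with
trivial sections at its other points. The double coset formula therefore gives
$\tau_j(c)=\alpha$. Hence $\alpha=0$, and $c$ dies in $\cE_j$.
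\end{proof}

A morphism $F\to F'$ of full marked groups is \emph{null} if it induces the zero
map on both $\bH_2(F\rtimes A)$ and $\bH_2(\wh F)$. Naturality of the maps
$\tau_j$ gives the following.

\begin{cor}
\label{cor:null}
If $f\colon F\to F'$ is null and $F'$ is firm, then $\Phi^n(f)$ is null for
all $n$.
\end{cor}

\subsection{Generators}
Let $r\ge 1$, and consider the free group on the symbols $ag_i$, where
$1\le i\le r$ and $a\in A/C$. The group $A$ permutes the symbols. Let $\Gamma_r$
be the subgroup generated by the \emph{standard generators} $(ag_i)^{-1}(a'g_i)$.
It is a free group of rank $r(|A/C|-1)$, with a basis consisting of standard
generators, and $\Gamma_{r+r'}=\Gamma_r*\Gamma_{r'}$ as $A$-groups.

Any $r$ elements of an $A$-group $M$ which are fixed by $C$ determine an
equivariant homomorphism $\Gamma_r\to M$. We also have
\begin{equation}
\label{eq:perfect}
\Gamma_r=[\Gamma_r,A].
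\end{equation}
Indeed, modulo $[\Gamma_r,A]$ the map $a\mapsto g_i^{-1}(ag_i)$ is a homomorphism
on $A$ which kills $C$, so it is trivial.

\begin{lem}
\label{lem:generate}
Let $F$ be tight, and let $g_0\in\Phi(F)^{\ev}$ be a $C$-fixed element with
$\delta(g_0)=\mathbf 1$. Then $\Phi(F)^{\ev}$ is generated by the elements
$g^{-1}a(g)$, where $a\in A$, and $g$ is either $g_0$ or a $C$-fixed element of
$\Phi(F)^\circ$.
\end{lem}

\begin{proof}
These elements generate an $A$-invariant subgroup $M$. We show inductively that
the image $M_j$ of $M$ in $\cE_j$ contains the $j$-th layer. For $j=1$, the
vectors $(a-1)\mathbf 1$ span $\Lambda$ by \eqref{eq:unit}, and $\tL$ is
nilpotent with abelianization $\Lambda$.

Let $j\ge2$. By induction, the image of $M_j\cap N_j^{X_j}$ in $\Lambda_j$ is a
$Q_j$-submodule. Let $v$ generate a block $b$ over $V$. The vector
$\sum_{c\in C}cv$ lifts to a $C$-fixed element of the layer, because $Z$ is a
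$2$-group when $j\le4$, and because $C$ acts freely on $X_j$ when $j\ge5$. It
then lifts to a $C$-fixed element of $\Phi(F)^\circ$. So the submodule contains
$(a-1)\sum_c cv$ for all $a\in A$. The stabilizers of blocks in $A\le Q_{j-1}$
are $2$-groups. Hence $Cb$ has three elements, and $aCb\ne Cb$ when $a$ has
order $q$. By \eqref{eq:unit}, the submodule is all of $\Lambda_j$. For $j\le4$
this finishes the step, since the layer is nilpotent.

For $j\ge5$, we must also produce the commutator subgroup of each factor. Let
$x\in X_j$ and $f\in F^{\ev}$. For $a\notin C$, taking
$g=\prod_{c\in C}\lambda_{cx}(f^{-1})$ gives an element of $M_j$ which is
supported on $Cx\cup aCx$ and has coordinate $f$ at $x$. By $A$-invariance, the
same is true with a conjugate $C'\ne C$, an element $a'\notin C'$, and any
$f'\in F^{\ev}$. Choose $a$ and $a'$ so that the two supports meet only in $x$.
The commutator of the two elements is then $\lambda_x([f,f'])$.
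\end{proof}

\section{The recursion}
\label{sect:recursion}

Put $\Psi=\Phi^3$ and $Y=X^3$. In this section we construct a finitely presented
marked group $H$ and a surjective morphism $\psi\colon H\to\Psi(H)$. Its iterates
are $\psi^n\colon H\to\Psi^n(H)$, where
$\psi^{n+1}=\Psi^n(\psi)\psi^n=\Psi(\psi^n)\psi$.

\subsection{The group $H$}
Let $K=\Z^3$, with $A$ acting through $D$ by even sign changes and cyclic
permutations. Mark $K$ by $\delta=0$ and by the parity of the coordinate sum, and
fix an odd element $\kappa\in K$. One checks directly that
\begin{equation}
\label{eq:K}
(K^{\ev})_A=0\qquad\text{and}\qquad H_2(K,\Q)^A=0 .
\end{equation}

Define a morphism $\Delta\colon K\to\Phi(K)$ as follows. The $\Z/2$-coordinate of
$\Delta(k)$ is $\eps(k)$. Its coordinate at $ax$ is $a^{-1}k$, where $x$ runs
through representatives of $X_t/A$. Its other coordinates are trivial. The image
of the third iterate $\Delta^3\colon K\to\Psi(K)$ fixes $Y$ pointwise. The
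section map is an automorphism of $K$ at each point of $X_t^3$, and is trivial
elsewhere.

Let $B_0=\Gamma_1$, with $\eps=0$ and with $\delta$ determined by
$\mathbf 1\in\Lambda^C$. Then $H_0=K*B_0$ is full. Moreover
$H_0^{\ev}=K^{\ev}*B_0*\kappa B_0\kappa^{-1}$, so $H_1(H_0^{\ev})_A=0$ by
\eqref{eq:perfect} and \eqref{eq:K}. Lift $\mathbf 1$ to a $C$-fixed element of
$\tL$, and then to a $C$-fixed element of $\Psi(K)^{\ev}$. This determines a
homomorphism
\[
\psi\colon B_0\to\Psi(K)\le\Psi(H_0).
\]
The group $\Psi(H_0)^{\ev}$ is finitely generated. By Lemmas \ref{lem:tight} and
\ref{lem:generate}, there are an integer $r$ and an equivariant homomorphism
\[
\psi\colon B=\Gamma_r\to\Psi(H_0)^\circ
\quad\text{such that}\quad \psi(B_0*B)=\Psi(H_0)^{\ev}.
\]

Let $T$ be another copy of $\Gamma_r$, and let $\Sigma=B_0*B*T$. Fix a basis of
$\Sigma$ consisting of standard generators. Let $L=\Gamma_{r'}$, where $r'$ is
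the rank of $\Sigma$ times the number of types in $Y$. Thus $r'\le3r|A|t^3$. Take
two further copies $L',L''$ of $L$ and two copies $P',P''$ of $\Gamma_1$. We use
primes for the corresponding copies of elements. Define
\[
H=K*B_0*B*T*L*L'*P'*L''*P'',
\]
with $(\delta,\eps)$ trivial on the last seven factors. As before, $H$ is full
and $H_1(H^{\ev})_A=0$. By Lemmas \ref{lem:tight} and \ref{lem:firm}, the group
$\Phi^n(H)$ is firm for $n\ge2$.

\subsection{The map $\psi$}
\label{subsec:psi}
Let $M$ be an $A$-group, let $y\in X^i$ with $i\in\{2,3\}$, and let
$f\colon M\to\Phi^{3-i}(H)^{\ev}$ be any homomorphism. The \emph{piece} $[f]_y$
is the equivariant homomorphism
\[
[f]_y\colon M\to\Psi(H)^\circ,\qquad
[f]_y(g)=\prod_{a\in A}\lambda_{ay}\big(f(a^{-1}g)\big).
\]
Two pieces commute if the first letters of their vertices lie in different
$A$-orbits. A \emph{spread} of $f\colon M\to H^\circ$ is a product of pieces
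$[f]_y$ and $[\kappa f\kappa^{-1}]_{y'}$, with one pair $y,y'$ for each type
in $Y$.

All the vertices chosen below are to have first letters in pairwise different
$A$-orbits. We define $\psi$ on the remaining factors other than $P''$.

\begin{enumerate}[label=(\alph*)]
\item \label{pT}
Decompose $B*T*L*L'*P'*L''*P''$ into at most $4+9|A|t^3$ free factors
$\Gamma_{r''}$ with $r''\le r$. Each is a quotient of $T$, obtained by deleting
symbols. On $T$, let $\psi$ be the product of spreads of all these surjections
and of one more piece. This last piece is an embedding $T\to L''$, placed at a
vertex of $X_t^3$.

\item \label{pL}
Choose a set $Y_L\subset Y$ with one vertex of each type. Index the symbols of
$L$ by the pairs $(y,s)$, where $y\in Y_L$ and $s$ lies in the basis of $\Sigma$.
On $L$, let $\psi$ be determined by the $C$-fixed elements
$\prod_{c\in C}\lambda_{cy}(s)$.

\item \label{pU}
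On $L'*P'$, let $\psi$ be the product of spreads of three homomorphisms: the
identity; the isomorphism $L'*P'\to L''*P''$; and the map $L'*P'\to L$ which
identifies $L'$ with $L$ and kills $P'$.

\item \label{pK}
Let $\varphi$ be the endomorphism of $K*L''$ which is the identity on $L''$ and
is twice an upper triangular unipotent Jordan block on $K$. Let
$\pi\colon K*L''\to L''$ be the map to $\Z*L''$ given by the first coordinate of
$K$, followed by an embedding of $\Z*L''$ in $L''$. Place $\varphi$ and $\pi$ as
pieces at two vertices of $X_5^3$. On $K$, let $\psi$ be the product of these two
pieces and $\Delta^3$. On $L''$, let $\psi$ be the product of these two pieces
and a piece $[\theta]_y$ with $y\in X^2$, where $\theta$ is defined next.
\end{enumerate}

Choose $\beta\in\Phi(K)^{\ev}$ whose first coordinate maps to an involution of
$R_1$ and whose coordinates in layers $2,\dots,8$ are trivial. Then $\beta^2$
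fixes $X_5$ with trivial sections. Also $\beta$ moves the base point $x\in X_5$,
because the involutions of $D_4$ lie in $R_2$. So $\lambda_x(L'')$, its conjugate
by $\beta$, and $\beta$ itself define a homomorphism
$(L''\times L'')\rtimes\Z\to\Phi(K*L'')^{\ev}$. Since $L''$ is free, the
recursion of Theorem \ref{thm:svv} lifts to $(L''\times L'')\rtimes\Z$. We let
$\theta$ be the composite.

The number of vertices used above is bounded by a polynomial in $m$,
independently of $r$. By \eqref{eq:many}, there is room for them when $q$ is
large.

\begin{lem}
\label{lem:onto}
We have $\psi(\Sigma)=\Psi(H)^{\ev}$ and $\psi(K*\Sigma)=\Psi(H)$.
\end{lem}

\begin{proof}
Let $N$ be the kernel of the retraction $H\to H_0$. The subgroup $\psi(\Sigma)$
is $A$-invariant and contains $\Psi(H_0)^{\ev}$, so it suffices to show that it
contains $N^Y$. By Lemma \ref{lem:sections}\eqref{s1} for $H_0$, the subgroup
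$\{f\in N\mid\lambda_y(f)\in\psi(\Sigma)\}$ depends only on the type of $y$, and
is normalized by $\wh H_0$.

Apply Lemma \ref{lem:sections}\eqref{s2} to the elements of $\psi(T)$, with $u$
in $A$ or in $\kappa A\kappa^{-1}$. By \eqref{eq:perfect}, our subgroup contains
every factor $\Gamma_{r''}$ from \ref{pT}, and also its conjugate by $\kappa$.
Hence it equals $N$. The last claim follows because $\psi(\kappa)$ is odd.
\end{proof}

\begin{lem}
\label{lem:lift}
Let $n\ge2$, and let $e_y\in(H^\circ)^{Y^{n-1}}$ for $y\in Y_L$. There is a
$C$-fixed element $g\in L$ such that
\[
\psi^n(g)=\prod_{y\in Y_L}\prod_{c\in C}\lambda_{cy}(e_y),
\]
no matter how $\psi$ is defined on $P''$.
\end{lem}

\begin{proof}
The maps $\Psi^i(K*\Sigma)\to\Psi^{i+1}(H)$ are onto and do not involve
$\psi|_{P''}$. Lifting $e_y$ successively through them, we reach an element of
$\Psi(H)^\circ$. Since $\Psi(H)$ is tight, this is the commutator subgroup of
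$\psi(\Sigma)$. So there is $f_y\in[\Sigma,\Sigma]$ with $\psi^{n-1}(f_y)=e_y$.

Choose distinct nontrivial elements $a,a'\in R$ which commute with $C$, and fix
$y\in Y_L$. For the symbols $g_{y,s}$ of $L$, the elements
$g_{y,s}^{-1}(ag_{y,s})$ are fixed by $C$. Their images are products of terms
$\lambda_{y'}(s^{\pm1})$ with $y'\in Cy\cup aCy$, and the terms at $y$ generate
$\lambda_y(\Sigma)$. The same holds for $a'$. Taking commutators between the two
subgroups so generated, we find that $\psi(L^C)$ contains
$\prod_c\lambda_{cy}(f)$ for every $f\in[\Sigma,\Sigma]$. Now take $f=f_y$ and
multiply over $y$.
\end{proof}

\subsection{Encoding the relations}
Let $H^\flat$ be the free product of all the factors of $H$ other than $P''$. So
far we have a surjection $\psi\colon H^\flat\to\Psi(H)$. Let $J_0$ be the normal
closure in $H$ of its kernel. Let $J$ be the normal closure in $H$ of the kernel
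of $H^\flat\to\Psi(H/J_0)$. Then $J_0\le J\le H^\circ$, and both subgroups are
$A$-invariant. They are finitely normally generated, because $\Psi$ preserves
finite presentability. Choose $\rho_1,\dots,\rho_k$ which generate $J$ as a
normal subgroup of $\wh H$.

For a sufficiently large integer $n_0$, we can choose one vertex of $Y^{n_0}$ for
each index $i\le k$ and each type, so that all these vertices begin with elements
of $Y_L$ and have different prefixes of length $3n_0-2$. Place $\rho_i$ at the
vertices with index $i$ and at their $C$-translates. By Lemma \ref{lem:lift}, the
resulting element of $J^{Y^{n_0}}$ is $\psi^{n_0}(g)$ for some $g\in L^C$. Let
\[
w\colon\Gamma_1\to L
\]
be the equivariant homomorphism determined by $g$. We complete the definition of
$\psi$ by setting
\begin{equation}
\label{eq:last}
\psi(\gamma'')=\psi\big(w(\gamma)''\big)\qquad(\gamma\in\Gamma_1).
\end{equation}

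\begin{lem}
\label{lem:w}
The subgroup $\psi^{n_0}(w(\Gamma_1))$ lies in $J^{Y^{n_0}}$, and its normal
closure in $\Psi^{n_0}(H)$ contains $[J,\wh H]^{Y^{n_0}}$.
\end{lem}

\begin{proof}
The first claim is clear. For $a\notin C$, the element $\psi^{n_0}(g^{-1}a(g))$
has coordinate $\rho_i^{-1}$ at a vertex of each type, and the points of its
support have different prefixes of length $3n_0-2$. Now apply both parts of Lemma
\ref{lem:sections}.
\end{proof}

\section{A finitely presented fixed point}
\label{sect:fp}

We now show that finitely many relations account for the kernels of all the
iterates of $\psi$.

\subsection{Relations as commutators}
The homological work enters through the next lemma.

\begin{lem}
\label{lem:commutator}
We have $\ker\psi\le[\ker\psi^2,\wh H]$.
\end{lem}

\begin{proof}
We first check that $\psi$ is null. The group $H$ is the free product of $K$ and
a free group, so $H_2(H\rtimes A)$ and $H_2(\wh H)$ are finite by \eqref{eq:K}.
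Each $\tau_j\psi_*$ factors through the transfer to a subgroup of $H$. By the
Kurosh theorem, such a subgroup is a free product of free abelian groups, so its
second homology is torsion-free. Thus $\tau_j\psi_*=0$. Since $\Phi^2(H)$ is
firm, Proposition \ref{prop:detect} shows that $\psi$ is null. By Corollary
\ref{cor:null}, so is $\Psi(\psi)$.

The surjections $\wh H\to\Psi^n(H)^{\ev}\rtimes A$ are isomorphisms on
$H_1=\Z/3$. The five-term exact sequence therefore gives natural surjections
\[
\bH_2\big(\Psi^n(H)^{\ev}\rtimes A\big)\to\ker\psi^n/[\ker\psi^n,\wh H].
\]
The map from $n=1$ to $n=2$ is zero on the left. Hence it is zero on the right.
\end{proof}

\subsection{Relations which reproduce themselves}
For $\gamma\in\Gamma_1$, put
\[
\omega'(\gamma)=(\gamma')^{-1}w(\gamma)',\qquad
\omega''(\gamma)=(\gamma'')^{-1}w(\gamma)''.
\]
Let $\cR$ be the normal closure in $H$ of all the elements $w(\gamma)$,
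$\omega'(\gamma)$ and $\omega''(\gamma)$. It is an $A$-invariant subgroup of
$H^\circ$. It is finitely normally generated, since it suffices to let $\gamma$
run through a basis.

\begin{lem}
\label{lem:reproduce}
We have $\psi(\cR)\ge\cR^Y$.
\end{lem}

\begin{proof}
Let $\omega$ be one of $w,\omega',\omega''$, and let $N_\omega$ be the normal
closure of its values in $\wh H$. Modulo $[N_\omega,\wh H]$, the map $\omega$ is
an $A$-invariant homomorphism on $\Gamma_1$. It is trivial by \eqref{eq:perfect},
so $N_\omega=[N_\omega,\wh H]$. The same holds for $\kappa N_\omega\kappa^{-1}$,
since $\kappa$ normalizes $\wh H$. These six subgroups generate $\cR$.

By \ref{pU}, the element $\psi(\omega'(\gamma))$ lies in $\cR^Y$, and the points
of its support have different first letters. Each of $\omega'(\gamma)$,
$\omega''(\gamma)$ and $w(\gamma)$ occurs as its coordinate at a vertex of every
type, and so do their conjugates by $\kappa$. The subgroup $\psi(\cR)$ is normal
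in $\Psi(H)\rtimes A$. By Lemma \ref{lem:sections}, it contains
$\lambda_y([N_\omega,\wh H])$ and
$\lambda_y([\kappa N_\omega\kappa^{-1},\wh H])$ for all $\omega$ and all
$y\in Y$.
\end{proof}

\begin{thm}
\label{thm:fixed}
The subgroup $\cM=\cR\cdot\ker\psi^{n_0}$ contains $\ker\psi^n$ for every $n$,
and $\psi(\cM)=\cM^Y$. Consequently, $H/\cM$ is a finitely presented marked
group, and $\psi$ induces an isomorphism $H/\cM\cong\Psi(H/\cM)$.
\end{thm}

\begin{proof}
By \eqref{eq:last}, $\psi$ factors through a retraction $H\to H^\flat$ whose
kernel is normally generated by the values of $\omega''$. Thus
$J_0\le\ker\psi\le J_0\cR$. We also have $\psi(J)=J_0^Y$, so $J\le\ker\psi^2$. By
Lemma \ref{lem:reproduce},
\[
\psi(J\cR)\ge(J_0\cR)^Y\ge(\ker\psi)^Y=\psi(\ker\psi^2).
\]
Since $J\cR$ contains $\ker\psi$, it contains $\ker\psi^2$. Lemma
\ref{lem:commutator} now yields
\begin{equation}
\label{eq:key}
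\ker\psi\le\cR\cdot[J,\wh H].
\end{equation}

Let $n\ge n_0$. Iterating Lemma \ref{lem:reproduce} gives
$\psi^n(\cR)\ge\cR^{Y^n}$. Iterating it $n-n_0$ times and then applying Lemma
\ref{lem:w} gives $\psi^n(\cR)\ge[J,\wh H]^{Y^n}$. By \eqref{eq:key},
\[
\psi^n(\cR)\ge(\ker\psi)^{Y^n}=\psi^n(\ker\psi^{n+1}).
\]
Hence $\ker\psi^{n+1}\le\cR\cdot\ker\psi^n$. By induction, $\cM$ contains all
these kernels.

It follows that $\psi(\cM)$ contains both $\cR^Y$ and
$\psi(\ker\psi^{n_0+1})=(\ker\psi^{n_0})^Y$, and so contains $\cM^Y$. For the
reverse inclusion, $\psi$ sends $\omega'(\gamma)$ into $\cR^Y$, and it sends each
$\ker\psi^{n+1}$ into $(\ker\psi^n)^Y$. This covers all the normal generators of
$\cM$, because $\omega''(\gamma)\in\ker\psi$, and $w(\gamma)\in\ker\psi^{n_0+2}$
by Lemma \ref{lem:w}.

Finally, $\ker\psi^{n_0}$ is finitely normally generated, since $\Psi^{n_0}(H)$
is finitely presented. So the same is true of $\cM$.
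\end{proof}

\section{The RFRS property and the failure of largeness}
\label{sect:rfrs}

It remains to show that the virtually abelian quotients of the fixed point
separate its elements, and to deduce Theorem \ref{thm:main}.

\subsection{The residual kernel}
By \eqref{eq:embed}, $\Psi^n(H)$ is a subgroup of $\Theta^{3n}(H)$. Let $\cN$ be
the intersection of the kernels of the maps
\[
H\to\Psi^n(H)\to\Theta^{3n}(\Lambda)\qquad(n\ge0).
\]
The kernel of $\Theta^{3n}(H)\to\Theta^{3n}(\Lambda)$ is $(\ker\delta)^{Y^n}$. So
an element $g\in\cN$ fixes every $y\in Y^n$, and its sections
$g|_y:=\psi^n(g)|_y$ lie in $\cN$. The subgroup $\cN$ is $A$-invariant, and it
contains $\cM$ by Theorem \ref{thm:fixed}.

\begin{lem}
\label{lem:visible}
We have $\cN\cap(K*L'')=\{1\}$.
\end{lem}

\begin{proof}
Let $g\in\cN\cap L''$. The piece $\theta$ shows that $g$ fixes the first level of
the binary tree of Theorem \ref{thm:svv}, and that its two sections there lie in
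$\cN\cap L''$. Hence $g$ acts trivially on that tree, and so $g=1$.

The other two pieces in \ref{pK} show that $\cN\cap(K*L'')$ is preserved by
$\varphi$ and killed by $\pi$. For $0\ne k\in K$, the first coordinate of
$\varphi^n(k)$ is $2^n$ times a nonzero polynomial in $n$. By the normal form in
free products, each $1\ne g\in K*L''$ satisfies $\pi\varphi^n(g)\ne1$ for
large $n$.
\end{proof}

\begin{lem}
\label{lem:pure}
The intersections of $\cN$ with $K*T$ and with $K*L'*P'$ lie in $\cR$.
\end{lem}

\begin{proof}
At the extra vertex in \ref{pT}, the section map $K*T\to K*L''$ is injective. So
the first intersection is trivial, by Lemma \ref{lem:visible}.

By \ref{pU}, there is a vertex of $X_t^3$ at which the section map
$K*L'*P'\to K*L''*P''$ is an automorphism on $K$ and the standard identification
on $L'*P'$. Compose it with the retraction onto $K*L''$ given by
$\gamma''\mapsto w(\gamma)''$. This retraction changes elements only modulo
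$\cR\le\cN$. By Lemma \ref{lem:visible}, the composite kills the second
intersection. Its kernel is normally generated by the values of $\omega'$.
\end{proof}

\begin{prop}
\label{prop:faithful}
We have $\cN=\cM$.
\end{prop}

\begin{proof}
Let $g\in\cN$. We claim that every infinite ray in the tree of words over $Y$
contains a vertex at which the section of $g$ lies in $\cM$.

Call the standard generators of $T$, $L$, $L'$ and $P'$ \emph{live letters}.
Write $g$ as a word in live letters and in arbitrary elements of the other
factors. A section of a word is a product of sections of its letters. Moving the
elements of $A$ to the right, where they cancel, we obtain a new word of the same
kind. The definition of $\psi$ has the following features.
\begin{itemize}
\item A section of a live letter contains at most one live letter. If it contains
one, its other letters lie in $K$.
\item The sections of $B$ lie in $(K*B_0)\rtimes A$, and those of $B_0$ lie in
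$K\rtimes A$.
\item The sections of $K$, $L''$ and $P''$ lie in $(K*L'')\rtimes A$.
\end{itemize}
So the number of live letters does not increase along the ray, and is eventually
constant. Two steps after it stabilizes, and from then on, the word consists of
live letters and letters from $K$ and $L''$. If there are no live letters, the
section is trivial by Lemma \ref{lem:visible}.

Suppose that there are live letters. All the letters now present fix $X$
pointwise. At the next step, their sections are therefore taken at vertices with
a common first letter $x\in X$. Since every live letter survives, $x$ belongs to
one of the $A$-orbits reserved for the factor of each live letter. The orbits
reserved in \ref{pT}, \ref{pL}, \ref{pU} and \ref{pK} are disjoint. So the live
letters all lie in one of $T$, $L$, or $L'*P'$. Below $x$, the letters of $L''$
have trivial sections, and those of $K$ have sections in $K$.

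This reasoning applies at every later step. So from the next step on, the section
lies in $K*T$, in $K*L$, or in $K*L'*P'$. In the second case, the following
section lies in $K*T$. Lemma \ref{lem:pure} now proves the claim.

Sections of elements of $\cM$ lie in $\cM$. By K\"onig's lemma, there is an $n$
such that $g|_y\in\cM$ for all $y\in Y^n$. Since $\Psi^n(H)$ embeds in
$\Theta^{3n}(H)$, we get $\psi^n(g)\in\cM^{Y^n}=\psi^n(\cM)$. As
$\ker\psi^n\le\cM$, we conclude that $g\in\cM$.
\end{proof}

\subsection{The virtually abelian quotients}
Homomorphisms respect the series $G^{[i]}$. So the RFR$m$ property passes to
finite direct products, and to finitely generated groups which are residually
RFR$m$.

\begin{lem}
\label{lem:rfrm}
Each $\Theta^n(\Lambda)$ is virtually abelian and RFR$m$.
\end{lem}

\begin{proof}
Suppose that $F$ has both properties. Then $\Theta(F)$ is virtually abelian. Let
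$M_j=N_j^{X_j}\rtimes M_{j-1}$ be the quotient of $\Theta(F)$ formed by its first
$j$ layers, so that $M_0=1$ and each $N_j$ is $\Lambda$ or $F$. We show by
induction that $M_j$ is RFR$m$ and that $M_j^{[j]}$ dies in $Q_{j+1}$.

By induction, $M_{j-1}^{[j-1]}$ acts trivially on the $j$-th layer. Thus
$M_j^{[j-1]}$ lies in the direct product $N_j^{X_j}\times M_{j-1}^{[j-1]}$, which
is RFR$m$. It follows that $M_j$ is RFR$m$. On this direct product, the
projection to $\Lambda_j$ is a homomorphism. So it sends $M_j^{[j]}$ into
$m\Lambda_j$, which dies in $R_j$.
\end{proof}

\subsection{Proof of the main theorem}
Let $G^+=H/\cM$, and let $G$ be its even subgroup. By Theorem \ref{thm:fixed},
$G$ is finitely presented, and we may identify $G^+$ with $\Psi^n(G^+)$ for
every $n$. By Lemma \ref{lem:tight}, $G^+$ is tight, so $(G^+)^\circ=G'$. Thus
$G$ has the normal subgroups
\[
(G')^{Y^n}=\prod_{y\in Y^n}\lambda_y(G').
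\]
The quotient by each of them embeds in $\Psi^n(\Lambda\times\Z/2)$, and so is
virtually abelian.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part \eqref{m1} follows from Proposition \ref{prop:faithful} and Lemma
\ref{lem:rfrm}.

For part \eqref{m2}, the free group $L''$ embeds in $G'$ by Lemma
\ref{lem:visible}. Suppose that a finite index subgroup $G_1\le G$ has a
surjection $f$ onto a nonabelian free group. Fix $n$, and put
$M_y=f(G_1\cap\lambda_y(G'))$ for $y\in Y^n$. These subgroups commute pairwise.
They generate a finite index subgroup of $f(G_1\cap(G')^{Y^n})$, which is a
normal subgroup with virtually abelian quotient. So they generate a nonabelian
group. Centralizers of nontrivial elements in a free group are cyclic, and
therefore exactly one $M_y$ is nontrivial.

Conjugation by $G_1$ permutes the subgroups $M_y$, so $G_1$ fixes this
vertex $y$. On the other hand, for $F$ full, the group $\Phi(F)^{\ev}$ fixes no
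point of $X$, and the sections of a point stabilizer include $F^{\ev}$. Hence the
$G$-orbit of $y$ has at least $2^{3n}$ points. Thus $[G:G_1]\ge2^{3n}$ for
every $n$, which is absurd.

For part \eqref{m3}, write $G^+=\Phi(F)$ with $F=\Phi^2(G^+)$. By
\eqref{eq:layer}, $G'=\Phi(F)^\circ$ is an iterated extension of $Z$ and of
finite direct powers of $\tL$ and $F^{\ev}$. It is therefore finitely presented.
Each $\Phi^i(G^+)$ is tight, so $\lambda_x$ takes its even subgroup into the
commutator subgroup of $\Phi^{i+1}(G^+)^{\ev}$. It follows that the $3n$-th
derived subgroup of $G$ contains $(G')^{Y^n}$. So every solvable quotient of $G$
is virtually abelian.

For part \eqref{m4}, the commensurability follows from $G^+\cong\Psi(G^+)$ and
\eqref{eq:embed}. The subgroups $(G')^{Y^n}$ contain direct products of
arbitrarily many nonabelian free groups, so $G$ has arbitrarily long chains of
centralizers. In a subgroup of $\GL_k$ over a field, such chains have length at
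most $k^2$. Hence $G$ is not linear.
\end{proof}

\end{document}
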